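\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\Dom}{\mathbb D}\newcommand{\Hp}{\mathbb H}
\newcommand{\cF}{\mathcal F}\newcommand{\cO}{\mathcal O}\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}\newcommand{\cX}{\mathcal X}\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}\newcommand{\be}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\CT}{CT}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
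\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{The Fourier-Jacobi expansion of the singular theta lift at all cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the complete Fourier-Jacobi expansion of the singular theta lift of Funke and Hofmann for $\mathrm U(1,1)\times\mathrm U(p,q)$, $p+q>2$. The result holds at every rational boundary component, for every even lattice and every harmonic weak Maass form, and on the whole symmetric domain outside a locally finite union of real hypersurfaces. It includes the contribution of the zero orbit, which had been left open for $p,q>1$. As an application, for inputs with cuspidal shadow, we prove the Green equation for the lift on smooth toroidal compactifications, with explicit boundary terms.
\end{abstract}
\tableofcontents

\section{Introduction}

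In \cite{FH}, Funke and Hofmann used a regularized theta integral for $\mathrm U(1,1)\times\mathrm U(p,q)$ to attach a differential form $\Phi(z,f)$ of type $(q-1,q-1)$ to a harmonic weak Maass form $f$ of weight $k=2-p-q$. If the shadow of $f$ is a cusp form, then $\Phi(z,f)$ is a Green form for a special cycle $Z(f)$ of codimension $q$. They asked for the Fourier-Jacobi expansion of this form and for its behavior on toroidal compactifications. For $q=1$ the answers can be found in \cite{H14} and \cite[Section 4]{BHY}. For arbitrary $q$, the best result known to us is due to Hofmann \cite{H22}. He computed the expansion at the cusp of an isotropic line, except for the contribution of the zero orbit. He left open this term for $p,q>1$, as well as the boundary behavior.

The purpose of this paper is to answer both questions in every signature with $p+q>2$. For $p,q>1$, a toroidal compactification can also have strata belonging to isotropic subspaces of dimension $r>1$. We therefore work with arbitrary $r$ from the start.

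As in \cite{H22}, we follow Kudla \cite{Ku}: we pass to the mixed model of the Weil representation and split the theta kernel into $\mathrm{SL}_2(\Z)$-orbits. For orthogonal groups, Funke and Millson \cite{FM} used the mixed model for isotropic subspaces of any dimension. Termwise unfolding against an orbit is justified near the cusp, and gives nothing for the zero orbit. So we also unfold each orbit against the Poincar\'e series representing $f$, as Bruinier \cite{Br} does for the full theta kernel. The observation which keeps the formulas short is Lemma~\ref{lem:Pi}: in suitable coordinates, the polynomial part of the kernel is an affine function of the imaginary part $Y$.

Section~\ref{sec:mixed} sets up the mixed model. The contributions of the orbits are stated in Section~\ref{sec:orbit} and assembled in Section~\ref{sec:FJ}, while the unfolding integrals are postponed to Section~\ref{sec:unfold}. The application to the boundary is in Section~\ref{sec:boundary}. For divisors, boundary terms of Green functions were studied in \cite{BHY,BZ,Ga}.

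\subsection{Overview of results}

Let $V$ be a hermitian space of signature $(p,q)$, $L\subset V$ an even lattice, and $I$ a rational isotropic subspace of dimension $r\geq1$. Put $W\simeq I^\perp/I$. The symmetric domain $\Dom$ has coordinates $(X,Y,w,z_W)$. Here $X$ and $Y>0$ are hermitian $r\times r$ matrices, $w\in W^r$, and $z_W$ lies in the domain of $W$.

\paragraph{The expansion.} Our main result consists of Theorems~\ref{thm:orbit} and~\ref{thm:FJ}. They give every coefficient of
\[
\Phi(z,f)=\sum_T \Phi_T(Y,w,z_W)\,e(\tr TX)
\]
as an explicit series in the growing part of $f$. No hypothesis is made on the lattice, on the shadow of $f$ or on the size of $Y$. Only matrices $T$ with at most one positive and at most one negative eigenvalue occur. In an explicit neighborhood of the cusp there is a second formula, in terms of all Fourier coefficients of $f$ (Corollary~\ref{cor:cusp}). For $r=1$, its terms of rank one and two correspond to those of \cite{H22}. For $r=p=q$ it is a Fourier expansion on a tube domain.

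\paragraph{The zero orbit.} Suppose that the shadow of $f$ is cuspidal, and let $a^+$ denote the coefficients of the holomorphic part. Put $N=p+q-1$ and $\nu_j=q-r-1-j$. Then the missing term is
\begin{equation}\label{eq:zero}
\begin{split}
\Phi_{\{0\}}=\frac{(4\pi)^{r+1-q}}{\Gamma(N)}
&\sum_{\substack{x\in (L^\sharp\cap I^\perp)/(L\cap I)\\ Q(x)>0}} a^+(x,-Q(x))\\
&\cdot\sum_{j=0}^{q-1}\frac{(-1)^j\,\Gamma(N+\nu_j)}{j!}\,(\Delta_W^j\Pi)(0,x_{0,+})
\int_0^{Q(x)}\frac{t^{N-1}\,dt}{(t+R(x_0))^{N+\nu_j}} .
\end{split}
\end{equation}
Here $Q(x)=(x,x)$, $x_0$ is the image of $x$ in $W$, $x_{0,+}$ is its projection to $z_W^\perp$, and $R(x_0)=Q(x_{0,+})-Q(x_0)$. Further, $\Delta_W$ is a Laplacian and $\Pi$ is the form-valued polynomial of Lemma~\ref{lem:Pi}. If $r<q$, the formula holds for $z_W$ off the special cycles. The term $\Phi_{\{0\}}$ is affine in $Y$. It is referred to as a constant in \cite{H22}, but for $p,q>1$ it can even be singular (Example~\ref{ex:line}).

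\paragraph{The boundary.} For the same inputs, $\Phi(z,f)$ is integrable on every smooth toroidal compactification with simple normal crossings boundary. There it satisfies
\[
dd^c[\Phi]+\delta_{\overline{Z(f)}}+\sum_D \iota_{D*}[\mu_D(f)]=[\mathrm{KM}(f)]-a^+(0,0)[c_q],
\]
see Theorem~\ref{thm:green}. The sum runs over the boundary divisors, and $\mu_D(f)$ is read off from the linear part of \eqref{eq:zero}. The deeper strata contribute nothing.

\section{Setup and notation}

\subsection{The hermitian space}

Let $\F\subset\C$ be an imaginary quadratic field and $V_\F$ a hermitian space over $\F$ of signature $(p,q)$, where $p,q\geq1$ and $p+q>2$. The form is linear in its second argument. Put $V=V_\F\otimes_\F\C$, $Q(x)=(x,x)$ and $\langle x,y\rangle=2\Re(x,y)$. Let $L\subset V_\F$ be a $\Z$-lattice of full rank with $Q(L)\subset\Z$, and let $L^\sharp$ be its dual for $\langle\,,\rangle$.

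Let $\Dom$ be the Grassmannian of negative definite $q$-planes in $V$. Given $z\in\Dom$, write $x=x_++x_-$ with $x_+\in z^\perp$ and $x_-\in z$. Set $R(x)=-Q(x_-)$ and $\|x\|^2=Q(x)+2R(x)$. For $x\neq0$ let $\Dom(x)=\{z: z\perp x\}$. This is the transversal zero locus of the holomorphic section $(x,\cdot)|_z$ of the dual tautological bundle, whose squared norm is $R(x)$. It is empty unless $Q(x)>0$.

We write $\tau=u+iv\in\Hp$, $d\mu=v^{-2}du\,dv$ and $e(t)=e^{2\pi it}$. Let $\Gamma'=\mathrm{SL}_2(\Z)$, with upper unipotent subgroup $\Gamma'_\infty$ and standard fundamental domain $\cF$. Put $\cF_H=\cF\cap\{v\leq H\}$ and $\cS=\{|u|\leq\frac12\}$. The symbol $\sum'_g$ denotes a sum over the nontrivial cosets in $\pm\Gamma'_\infty\backslash\Gamma'$.

\subsection{Harmonic weak Maass forms}

Put $k=2-p-q$ and $N=1-k\geq2$. Let $\mathrm H_k$ be the space of harmonic weak Maass forms of weight $k$ for the dual Weil representation of $L$, see \cite[Section 3]{BF}. The components of $f\in \mathrm H_k$ are indexed by $h\in L^\sharp/L$ and have expansions
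\begin{gather*}
f_h(\tau)=\sum_{m\in Q(h)+\Z}c_{h,m}(v)\,e(-m\tau),\\
c_{h,m}(v)=\begin{cases}a^+(h,-m)+a^-(h,-m)\,\Gamma(N,4\pi mv)&(m\neq0),\\ a^+(h,0)+a^-(h,0)\,v^N&(m=0).\end{cases}
\end{gather*}
Here $\Gamma(N,t)=(N-1)!\,e^{-t}\sum_{j<N}t^j/j!$. A vector $x\in L^\sharp$ used as an index stands for its coset. We fix $m_0>0$ such that $a^+(h,-m)=0$ for $m>m_0$ and $a^-(h,-m)=0$ for $m<-m_0$. The subspace $\mathrm H^+_k$ of forms with cuspidal shadow is given by $a^-(h,-m)=0$ for all $m\leq0$.

With $\gamma(N,t)=\Gamma(N)-\Gamma(N,t)$, put
\[
\sigma_{h,m}(v)=\begin{cases}a^+(h,-m)\,\gamma(N,4\pi mv)/\Gamma(N)&(m>0),\\ a^-(h,0)\,v^N&(m=0),\\ -a^-(h,-m)\,\gamma(N,4\pi mv)&(m<0).\end{cases}
\]
These functions vanish for $|m|>m_0$. Let $S$ have the components $S_h=\sum_m\sigma_{h,m}(v)e(-m\tau)$. Then $S$ is harmonic, $S=O(v^N)$ as $v\to0$, and $f-S$ is bounded on $\cF$. The following facts are standard, compare \cite[Section 1.3]{Br}.

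\begin{lemma}\label{lem:f}
We have $f=S+\sum'_gS|g$, and $\sum'_g\bigl|S|g\bigr|$ is bounded on $\cF$. For every $\epsilon>0$,
\begin{equation}\label{eq:growth}
\sum_{h,m}|c_{h,m}(v)|\,e^{2\pi mv}\ll e^{(2\pi m_0+\epsilon)(v+1/v)}\qquad(v>0).
\end{equation}
\end{lemma}
\begin{proof}
On $\cF$ the series is $\ll\sum_{c\geq1,\,d}v^N|c\tau+d|^{-N-1}\ll\sum_c c^{-N}$. So $f-S-\sum'_gS|g$ lies in $\mathrm H_k$ and is bounded at the cusp. Its shadow vanishes by \cite[Proposition 3.5]{BF}. It is thus a holomorphic form of negative weight, hence zero.

On $\cF$ we have $f\ll v^Ne^{2\pi m_0v}$. By modularity, $f\ll v^{-N}e^{2\pi m_0/v}$ for $v\leq1$. For $|m|>m_0$, computing the Fourier coefficient at $v=\sqrt{m_0/|m|}$ gives $a^\pm(h,-m)\ll|m|^{N/2}e^{4\pi\sqrt{m_0|m|}}$. Now use $2\sqrt{m_0|m|}\leq t|m|v+m_0/(tv)$ with $t<1$ close to $1$.
\end{proof}

\subsection{Schwartz forms and the lift}

Let $\be_1,\dots,\be_q$ be a local frame of $z$, orthonormal for $-(\,,)$. For $y\in z^\perp$ put
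\[
\Omega(y)=2i\sum_\mu(y,d\be_\mu)\wedge\overline{(y,d\be_\mu)},\qquad P_\ell(y)=\Omega(y)^\ell/\ell!.
\]
Let $\Delta=\sum\partial^2/\partial y_a\partial\bar y_a$ in orthonormal coordinates of $z^\perp$. For $\ell\in\{q-1,q\}$ define
\begin{gather*}
\varphi^0_\ell(x,v)=v^\ell\,(e^{-\Delta/4\pi v}P_\ell)(x_+)\,e^{-4\pi vR(x)},\\
\varphi_\ell(x,\tau)=v^{q-\ell}\varphi^0_\ell(x,v)\,e(Q(x)\tau).
\end{gather*}
The theta series $\Theta_\ell$ with components $\sum_{x\in L+h}\varphi_\ell(x,\tau)$ has weight $p-q+2\ell$ for the Weil representation of $L$ \cite[Theorem 4.1]{Bo}. The form $\varphi_q$ is the Kudla--Millson form. The kernel built from $\psi$ in \cite{FH,H22} is $2i^q(-1)^{q(q-1)/2}\,\Theta_{q-1}$, as one sees by conjugating the multiplication operators with $e^{-\Delta/2\pi}$. We drop this constant factor. Then
\begin{equation}\label{eq:KM}
dd^c\varphi^0_{q-1}=-v\,\partial_v\varphi^0_q,\qquad
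\lim_{v\to\infty}[\varphi^0_q(x,v)]=\delta_{\Dom(x)}\quad(x\neq0),
\end{equation}
where $dd^c=\frac i{2\pi}\partial\bar\partial$ and brackets denote currents. The first identity is proved in \cite[Section 3.3]{FH}. In our normalization its constant is fixed by the terms of highest degree in $v$, since $dd^ce^{-4\pi vR(x)}=-v\Omega(x)$ on $\Dom(x)$. For the second, $v^qP_q(x_+)e^{-4\pi vR(x)}$ is asymptotically a Gaussian of integral one in the directions normal to $\Dom(x)$, and the other terms are $O(1/v)$ in $L^1_{loc}$. The forms $\varphi^0_\ell(0)$ do not depend on $v$. They are invariant, hence closed. As usual we write $c_q=\varphi^0_q(0)$.

With $f\cdot\Theta=\sum_hf_h\Theta_h$, the lift of $f\in\mathrm H_k$ is
\[
\Phi(z,f)=\int_\cF^{reg}f\cdot\Theta_{q-1}\,d\mu
=\CT_{s=0}\,\lim_{H\to\infty}\int_{\cF_H}f\cdot\Theta_{q-1}\,v^{-s}d\mu .
\]
Here $\CT$ is the constant term of the meromorphic continuation from $\Re s\gg0$. It exists at every $z$. Indeed,
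\begin{equation}\label{eq:uint}
\int_0^1f\cdot\Theta_\ell\,du=v^{q-\ell}\sum_{x\in L^\sharp}c_{x,Q(x)}(v)\,\varphi^0_\ell(x,v).
\end{equation}
By \eqref{eq:growth}, the terms with $\|x\|^2>2m_0$ have an exponentially decreasing sum. Each of the finitely many other terms has the shape
\begin{equation}\label{eq:shape}
a^+(x,-Q(x))\,p_1(v)\,e^{-4\pi vR(x)}+a^-(x,-Q(x))\,p_2(v)\,e^{-4\pi vQ(x_+)},
\end{equation}
with polynomials $p_1,p_2$ depending smoothly on $z$.

\section{The mixed model at an arbitrary cusp}\label{sec:mixed}

\subsection{Coordinates}

Let $I\subset V$ be an isotropic subspace of dimension $r\geq1$, defined over $\F$. Choose a Witt decomposition $V=I\oplus W\oplus I'$ and dual bases of $I$ and $I'$, all over $\F$. We write $x=(\alpha,x_0,\beta)$ with columns $\alpha,\beta\in\C^r$. Then $Q(x)=\langle\alpha,\beta\rangle+Q(x_0)$, where $\langle\alpha,\beta\rangle=2\Re\alpha^*\beta$. For a hermitian matrix $Y$ put $Y[\beta]=\beta^*Y\beta$.

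Let $L_I=L\cap I$, and let $\vol(L_I)$ be its Lebesgue covolume in $\C^r$. Put $\Lambda=\{\beta:\langle L_I,\beta\rangle\subset\Z\}$. The last coordinate of a vector in $L^\sharp$ lies in $\Lambda$. We denote by $L^\sharp_\beta$ the set of vectors of $L^\sharp$ with last coordinate $\beta$, \emph{taken modulo $L_I$}.

For $w\in\operatorname{Hom}(\C^r,W)$ with adjoint $w^*$, and for hermitian $X$, define the unitary map
\[
n(w,X)(\alpha,x_0,\beta)=\bigl(\alpha-w^*x_0+(iX-\tfrac12w^*w)\beta,\ x_0+w\beta,\ \beta\bigr).
\]
The points of $\Dom$ correspond bijectively to the tuples $(X,Y,w,z_W)$ with $Y>0$ and $z_W$ a negative $(q-r)$-plane in $W$. With $n=n(w,X)$, the correspondence is
\begin{gather*}
z=n\{(-Y\beta,y',\beta):\beta\in\C^r,\ y'\in z_W\},\\
z^\perp=n\{(\tfrac12Y\zeta,y,\tfrac12\zeta):\zeta\in\C^r,\ y\in z_W^\perp\}.
\end{gather*}
We use $(\zeta,y)$ as coordinates on $z^\perp$. In them, $Q=\frac12Y[\zeta]+Q(y)$, and accordingly $\Delta=\Delta_I+\Delta_W$. For vectors in $W$, the subscript $+$ and the symbols $R$ and $\|\cdot\|$ refer to $z_W$. We have $n^{-1}x=(\tilde\alpha,\tilde x,\beta)$ with
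\[
\tilde\alpha=\alpha+w^*x_0-(iX+\tfrac12w^*w)\beta,\qquad\tilde x=x_0-w\beta .
\]
It follows that
\begin{equation}\label{eq:proj}
x_+=(\beta+Y^{-1}\tilde\alpha,\ \tilde x_+),\qquad R(x)=\tfrac12Y[\beta-Y^{-1}\tilde\alpha]+R(\tilde x).
\end{equation}

\begin{lemma}\label{lem:Pi}
Let $\be_1,\dots,\be_{q-r}$ be an orthonormal frame of $z_W$. Define a matrix $\varpi$, a row $\fb$ and scalars $\fa_\mu$, all consisting of $1$-forms, by
\begin{gather*}
\varpi=i\,d(X+iY)+\tfrac12(w^*dw-dw^*w),\\
\fb=(y,dw)+\tfrac12\zeta^*\varpi,\qquad
\fa_\mu=(y,d\be_\mu)-\tfrac12(dw\,\zeta,\be_\mu).
\end{gather*}
Then $\Omega(\zeta,y)=i\,\fb Y^{-1}\wedge\fb^*+2i\sum_\mu\fa_\mu\wedge\bar\fa_\mu$. The polynomial
\[
\Pi_\ell(\zeta,y)=\frac{\det Y}{2^r\vol(L_I)}\,P_\ell(\zeta,y)
\]
is a linear combination of products of $2\ell$ of the forms $\fa_\mu,\fb_\mu,\bar\fa_\mu,\bar\fb_\mu$. The coefficients are constant for $\ell=q$, and affine functions of $Y$ for $\ell=q-1$.
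\end{lemma}
We write $\Pi=\Pi_{q-1}$.
\begin{proof}
For constant $\beta$ and a local section $y'$ of $z_W$,
\[
n^{-1}d\bigl(n(-Y\beta,y',\beta)\bigr)=(\varpi\beta-dw^*y',\ dw\,\beta+dy',\ 0).
\]
Pairing $(\frac12Y\zeta,y,\frac12\zeta)$ with this gives $\fb\beta+(y,dy')-\frac12(dw\,\zeta,y')$. An orthonormal frame of $z$ is obtained by taking for $\beta$ the columns of $(2Y)^{-1/2}$, and for $y'$ the $\be_\mu$. This gives the formula for $\Omega$.

The $(r+1)$-th power of its first summand vanishes, and so does the $(q-r+1)$-th power of the second. Hence $P_q$ contains only the $r$-th power of the first summand, and $P_{q-1}$ only the powers $r$ and $r-1$. Their coefficients are the minors of $Y^{-1}$ of size $r$ and $r-1$, which are $1/\det Y$ and $\pm Y_{ab}/\det Y$.
\end{proof}

\subsection{The theta kernel}

The group $\Gamma'$ acts from the right on pairs $\eta=(\beta,\beta')\in\Lambda^2$. The rank of $\eta$ is that of $\Z\beta+\Z\beta'$. Put
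\begin{gather*}
T(\eta)=i(\beta\beta'^*-\beta'\beta^*),\qquad Y_\tau[\eta]=vY[\beta]+v^{-1}Y[\beta'+u\beta],\\
\chi(x,\beta')=e\bigl(-\langle\alpha+w^*(x_0-\tfrac12w\beta),\beta'\rangle\bigr).
\end{gather*}
The matrix $T(\eta)$ depends only on the orbit of $\eta$. For $\lambda\in\C^r$, let $\partial_\lambda$ be the real directional derivative along $\lambda$ in the variable $\zeta$. For $x\in L^\sharp_\beta$ define
\begin{equation}\label{eq:theta}
\begin{split}
\theta_{\eta,x}(\tau)={}&v^{q-r}\chi(x,\beta')\,
\Bigl(\exp\Bigl(\frac iv\partial_{\beta'+u\beta}-\frac{\Delta_W}{4\pi v}\Bigr)\Pi_\ell\Bigr)(\beta,\tilde x_+)\\
&\cdot e^{-2\pi Y_\tau[\eta]-4\pi vR(\tilde x)}\,e(Q(\tilde x)\tau).
\end{split}
\end{equation}
This does not depend on $X$. Let $\theta_\eta$ be the vector whose $h$-th component is the sum of $\theta_{\eta,x}$ over the $x\in L^\sharp_\beta$ in the coset $h$.

\begin{proposition}\label{prop:mixed}
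We have $\Theta_\ell=\sum_{\eta\in\Lambda^2}e(\tr T(\eta)X)\,\theta_\eta$. Moreover $\theta_\eta|g=\theta_{\eta g}$ for $g\in\Gamma'$, with the slash operator which fixes $\Theta_\ell$.
\end{proposition}
\begin{proof}
For a Schwartz function $F$ on $V$ put $\widehat F(\eta,x_0)=\int_{\C^r}F(\alpha,x_0,\beta)e(\langle\alpha,\beta'\rangle)\,d\alpha$. By Poisson summation,
\begin{equation}\label{eq:poisson}
\sum_{\lambda\in L_I}F(x+\lambda)=\frac1{\vol(L_I)}\sum_{\beta'\in\Lambda}e(-\langle\alpha,\beta'\rangle)\,\widehat F(\eta,x_0).
\end{equation}
By \eqref{eq:proj}, $\varphi_\ell(x,\tau)$ is the product of $v^qe^{-2\pi vY[\beta]-4\pi vR(\tilde x)}e(Q(\tilde x)\tau)$ and
\[
(e^{-\Delta/4\pi v}P_\ell)(\beta+Y^{-1}\tilde\alpha,\tilde x_+)\,e^{-2\pi vY^{-1}[\tilde\alpha]}\,e(\langle\tilde\alpha,u\beta\rangle).
\]
For any polynomial $P$ in $\zeta,\bar\zeta$, completing the square gives
\begin{multline*}
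\int_{\C^r}P(\beta+Y^{-1}\tilde\alpha)\,e^{-2\pi vY^{-1}[\tilde\alpha]}e(\langle\tilde\alpha,\lambda\rangle)\,d\tilde\alpha\\
=\frac{\det Y}{(2v)^r}\,e^{-2\pi Y[\lambda]/v}\bigl(e^{i\partial_\lambda/v+\Delta_I/4\pi v}P\bigr)(\beta).
\end{multline*}
We apply this with $\lambda=\beta'+u\beta$. The operator $\Delta_I$ cancels. The remaining phase is $e(-\langle\tilde\alpha,\beta'\rangle)=\chi(x,\beta')e(\tr T(\eta)X)$. This proves the first claim.

The Weil representations $\omega$ and $\omega_W$ of $\mathrm{SL}_2(\R)$ satisfy $\widehat{\omega(g)F}(\eta,\cdot)=\omega_W(g)\widehat F(\eta g,\cdot)$. This is the usual formula for the mixed model (compare \cite{Ku}), and it is checked on generators. Let $M_b$ be the operator which multiplies $\widehat F$ by a test function $b(\eta)$. Then $\omega(g)M_b=M_{b(\cdot\, g)}\omega(g)$. Choose $b$ equal to $1$ at $\eta g$ and to $0$ on the rest of $\Lambda^2$. The theta transformation formula holds for all Schwartz functions. Applied to $M_b\varphi_\ell(\cdot,\tau)$, it is the second claim.
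\end{proof}

Outside Section~\ref{sec:boundary} we take $\ell=q-1$. Since $\Pi$ is homogeneous of degree $2q-2$, the polynomial factor in \eqref{eq:theta} is $v^{1-q}$ times a fixed polynomial in $\sqrt v\beta$, $(\beta'+u\beta)/\sqrt v$ and $\sqrt v\tilde x_+$. So for $\epsilon>0$, all $\tau\in\Hp$, and locally uniformly in $z$,
\begin{equation}\label{eq:bound}
|\theta_{\eta,x}|\ll v^{1-r}e^{-(2\pi-\epsilon)(Y_\tau[\eta]+v\|\tilde x\|^2)},\qquad
\sum_{x\in L^\sharp_\beta}e^{-\epsilon v\|\tilde x\|^2}\ll1+v^{-\dim W}.
\end{equation}
The second bound is uniform in $\beta$, because $\tilde x$ runs with bounded multiplicity through a coset of a fixed lattice.

\section{The contribution of an orbit}\label{sec:orbit}

For an orbit $\cO\subset\Lambda^2$ of $\Gamma'$, put
\[
\Theta_\cO=\sum_{\eta\in\cO}\theta_\eta,\qquad\Phi_\cO=\int_\cF^{reg}f\cdot\Theta_\cO\,d\mu .
\]
To evaluate this we need one special function. For $A,B\geq0$ let
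\[
\cJ_\nu[c](A,B)=\int_0^\infty c(v)\,v^\nu e^{-4\pi Av-2\pi B/v}\,\frac{dv}v .
\]
If the integral diverges, we insert $v^{-s}$, continue the parts over $(0,1)$ and $(1,\infty)$ separately, and take the constant term at $s=0$. Thus
\[
\cJ_\nu[1](A,B)=\begin{cases}
2\,(B/2A)^{\nu/2}K_\nu(4\pi\sqrt{2AB})&(A,B>0),\\
\CT_{s=0}\Gamma(s-\nu)(2\pi B)^{\nu-s}&(A=0<B),\\
\CT_{s=0}\Gamma(\nu-s)(4\pi A)^{s-\nu}&(B=0<A),\\
0&(A=B=0).\end{cases}
\]
The functions $c_{h,m}$ and $\sigma_{h,m}$ are finite linear combinations of functions $v^je^{-4\pi av}$ with $a\in\{0,m\}$, and
\[
\cJ_\nu[v^je^{-4\pi av}](A,B)=\cJ_{\nu+j}[1](A+a,B).
\]
So all the integrals below are given in closed form.

\begin{notation}\label{not}
Let $\eta=(\beta,\beta')$, $x\in L^\sharp_\beta$ and $m\in Q(x)+\Z$. Put $\delta=m-Q(\tilde x)$. If $\beta\neq0$, let $u_0=\Re(\beta^*Y\beta')/Y[\beta]$ and
\begin{gather*}
\beta''=\beta'-u_0\beta,\qquad
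\zeta_0=\Bigl(1+\frac\delta{2Y[\beta]}\Bigr)\beta,\qquad
A=R(\tilde x)+\frac{(2Y[\beta]-\delta)^2}{8Y[\beta]},\\
\cD=i\partial_{\beta''}-\frac{\Delta_W}{4\pi}-\frac{\partial_\beta^2}{8\pi Y[\beta]},\qquad
\nu=q-r-\tfrac12,\qquad\kappa=\frac{e(\delta u_0)}{\sqrt{2Y[\beta]}}.
\end{gather*}
If $\beta=0$, let
\[
\beta''=\beta',\quad\zeta_0=0,\quad A=R(x_0),\quad\cD=i\partial_{\beta'}-\frac{\Delta_W}{4\pi},\quad\nu=q-r-1,
\]
and let $\kappa=1$ if $\delta=0$ and $\kappa=0$ otherwise. In both cases put $B=Y[\beta'']$ and
\[
\phi_{\eta,x,m}[c]=\kappa\,\chi(x,\beta')\sum_{j=0}^{2q-2}\frac1{j!}\,(\cD^j\Pi)(\zeta_0,\tilde x_+)\,\cJ_{\nu-j}[c](A,B).
\]
Terms with $\kappa=0$ are omitted. For the others, $A+m=\frac12Y[\zeta_0]+Q(\tilde x_+)\geq0$. We call $\eta$ \emph{large} if $B>m_0$ and, in addition, either $\beta=0$ or $Y[\beta]>m_0$.
\end{notation}

\begin{theorem}\label{thm:orbit}
Let $f\in\mathrm H_k$, $z\in\Dom$, and let $\cO$ be any orbit. Then $\Phi_\cO$ exists, and
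\begin{equation}\label{eq:global}
\Phi_\cO=\sum_{\eta\in\cO/\Gamma'_\infty}\Bigl(\sum_{x\in L^\sharp_\beta}\ \sum_{|m|\leq m_0}\phi_{\eta,x,m}[\sigma_{x,m}]\Bigr).
\end{equation}
The inner series and the outer series each converge absolutely. If $\cO$ contains a large element $\eta$, then also
\begin{equation}\label{eq:large}
\Phi_\cO=2\sum_{x\in L^\sharp_\beta}\sum_m\phi_{\eta,x,m}[c_{x,m}],
\end{equation}
with absolute convergence.
\end{theorem}
\begin{proof}
See Sections~\ref{sec:poincare} and~\ref{sec:large}.
\end{proof}

For $\eta$ of rank two the indices $\nu-j$ are half-integers. So these terms are elementary functions in every signature.

\begin{corollary}\label{cor:zero}
The form $\Phi_{\{0\}}$ contains neither $dX$ nor $dY$ and is an affine function of $Y$. Let $f\in\mathrm H_k^+$. If $r<q$, assume that $R(x_0)>0$ for all $x\in L^\sharp_0$ with $Q(x)>0$ and $a^+(x,-Q(x))\neq0$. Then $\Phi_{\{0\}}$ is given by \eqref{eq:zero}.
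\end{corollary}
\begin{proof}
For $\eta=0$ we have $\zeta_0=0$, $B=0$ and $\cD=-\Delta_W/4\pi$. So the first claim follows from Lemma~\ref{lem:Pi}, and only $j\leq q-1$ occurs. For these $j$ we have $N+\nu_j\geq N-r>0$. Inserting $\gamma(N,4\pi mv)=(4\pi v)^N\int_0^mt^{N-1}e^{-4\pi vt}dt$ gives
\[
\cJ_\nu[\gamma(N,4\pi mv)](A,0)=\frac{\Gamma(N+\nu)}{(4\pi)^\nu}\int_0^m\frac{t^{N-1}dt}{(t+A)^{N+\nu}}
\]
whenever $N+\nu>0$ and either $A>0$ or $\nu<0$. If $r=q$, all $\nu_j$ are negative.
\end{proof}

\begin{example}\label{ex:line}
Let $r=1$, the case treated in \cite{H22}. Denote by $P^W_\ell$ the polynomials $P_\ell$ for $W$, with $P^W_{-1}=0$. Then
\[
\Pi(0,y)=\frac1{2\vol(L_I)}\Bigl(Y\,P^W_{q-1}(y)+i\,(y,dw)\wedge(dw,y)\wedge P^W_{q-2}(y)\Bigr).
\]
In signature $(1,q)$ this vanishes, and so does $\Phi_{\{0\}}$. In signature $(p,1)$, formula \eqref{eq:zero} becomes
\[
\Phi_{\{0\}}=\frac{2\pi Y}{(p-1)\vol(L_I)}\sum_{x\in L_0^\sharp}Q(x)\,a^+(x,-Q(x)),
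\]
compare \cite[Section 4]{BHY}. Now let $p,q>1$. Suppose that the principal part of $f\in\mathrm H^+_k$ has nonnegative coefficients, and that some $x$ occurs in \eqref{eq:zero} with a positive one. As $R(x_0)\to0$, its term with $j=0$ dominates. This term is asymptotic to a positive multiple of $\Pi(0,x_{0,+})R(x_0)^{2-q}$ if $q>2$, and of $-\Pi(0,x_{0,+})\log R(x_0)$ if $q=2$. These are nonzero positive forms, so different $x$ cannot cancel. Hence $\Phi_{\{0\}}$ is not locally bounded.
\end{example}

\section{The Fourier-Jacobi expansion}\label{sec:FJ}

By \eqref{eq:shape}, a vector $0\neq x\in L^\sharp$ can cause a singularity of $\Phi$ at $z$ in two ways only: either $x\perp z$ and $a^+(x,-Q(x))\neq0$, or $x\in z$ and $a^-(x,-Q(x))\neq0$. We call $(Y,w,z_W)$ \emph{regular} if neither happens for any $X$ and any $x$ with $\beta\neq0$. In both cases \eqref{eq:proj} gives
\[
2Y[\beta]+\|x_0-w\beta\|^2=|Q(x)|\leq m_0 .
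\]
So the irregular points lie on a locally finite union of real hypersurfaces. There are none in the region where $2Y[\lambda]>m_0$ for all $0\neq\lambda\in\Lambda$.

\begin{theorem}\label{thm:FJ}
Let $f\in\mathrm H_k$, and let $(Y,w,z_W)$ be regular. Then for all $X$,
\[
\Phi(z,f)=\sum_T\Phi_T\,e(\tr TX),
\]
and the series converges absolutely. Its coefficients are as follows.
\begin{enumerate}
\item For $T\neq0$, the coefficient $\Phi_T$ is the sum of the $\Phi_\cO$ over the finitely many orbits with $T(\cO)=T$. They have rank two. There are none if $T$ has two positive or two negative eigenvalues.
\item The constant term is
\[
\Phi_{\{0\}}+\sum_{\substack{\beta'\in\Lambda/\pm1\\0<Y[\beta']\leq m_0}}\Phi_{(0,\beta')\Gamma'}
+\CT_{s=0}\sum_{\substack{\beta'\in\Lambda\\Y[\beta']>m_0}}\sum_{x\in L^\sharp_0}\phi_{(0,\beta'),x,Q(x)}[v^{-s}c_{x,Q(x)}].
\]
The last series converges absolutely for $\Re s\gg0$ and continues meromorphically to $\C$.
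\end{enumerate}
All the $\Phi_\cO$ are given by Theorem~\ref{thm:orbit}.
\end{theorem}
\begin{proof}
We have $2T(\eta)=(\beta'+i\beta)(\beta'+i\beta)^*-(\beta'-i\beta)(\beta'-i\beta)^*$, which gives the claim on eigenvalues. Further,
\[
\tfrac12\tr T(\eta)^2=\bigl(|\beta|^2|\beta'|^2-(\Re\beta^*\beta')^2\bigr)+(\Im\beta^*\beta')^2 .
\]
The first summand is the Gram determinant of $\beta,\beta'$. Hence $T(\eta)\neq0$ exactly if $\eta$ has rank two, and then $T(\eta)$ bounds the covolume of $\Z\beta+\Z\beta'$. The lattice $\Lambda$ has only finitely many rank two sublattices of bounded covolume, and each carries two orbits. The orbits of rank one are those of $(0,\beta')$, with $\beta'\neq0$ determined up to sign.

Now let $X$ vary in a compact set and consider \eqref{eq:uint}. After removing finitely many terms, the sum decreases exponentially together with all its $X$-derivatives. By \eqref{eq:shape} and regularity, the same holds for the removed terms with $\beta\neq0$. Those with $\beta=0$ do not depend on $X$. Therefore $\Phi$ is a smooth periodic function of $X$, and so its Fourier series converges absolutely. For the same reason, taking a Fourier coefficient in $X$ commutes with the limit and the meromorphic continuation which define $\Phi$. By Proposition~\ref{prop:mixed},
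\[
\Phi_T=\int_\cF^{reg}f\cdot\sum_{T(\eta)=T}\theta_\eta\,d\mu .
\]
This proves part 1. For $T=0$, subtract the zero orbit and the finitely many orbits with $Y[\beta']\leq m_0$. The remaining integral still has a meromorphic continuation, and Lemma~\ref{lem:rank1} evaluates it.
\end{proof}

For $f\in\mathrm H_k^+$ the lift is locally integrable. Since the irregular points form a null set, the theorem then gives the Fourier-Jacobi coefficients of the current $[\Phi]$ on all of $\Dom$.

\begin{corollary}\label{cor:cusp}
Suppose that $Y[\lambda]>\frac43m_0$ for all $0\neq\lambda\in\Lambda$. In each orbit of rank two choose one $\eta$ with $Y[\beta]\leq Y[\beta']$ and $|u_0|\leq\frac12$. Then for all $X$, $w$ and $z_W$,
\begin{align*}
\Phi(z,f)=\Phi_{\{0\}}&+\CT_{s=0}\sum_{\beta'\neq0}\sum_{x\in L^\sharp_0}\phi_{(0,\beta'),x,Q(x)}[v^{-s}c_{x,Q(x)}]\\
&+2\sum_{T\neq0}e(\tr TX)\sum_{T(\eta)=T}\ \sum_{x\in L^\sharp_\beta}\sum_m\phi_{\eta,x,m}[c_{x,m}].
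\end{align*}
\end{corollary}
\begin{proof}
Such representatives exist by the reduction theory of binary forms. They satisfy $B=Y[\beta']-u_0^2Y[\beta]\geq\frac34Y[\beta]>m_0$, so they are large.
\end{proof}

\section{The lift on toroidal compactifications}\label{sec:boundary}

In this section $f\in\mathrm H^+_k$. Let $G_L\subset\mathrm U(V_\F)$ be a neat arithmetic group which preserves $L$ and acts trivially on $L^\sharp/L$. Let $\overline\cX$ be a smooth projective toroidal compactification of $\cX=G_L\backslash\Dom$ with simple normal crossings boundary. The cycle $\sum_{x\in L^\sharp,\,Q(x)>0}a^+(x,-Q(x))\Dom(x)$ descends to an algebraic cycle $Z(f)$ on $\cX$. With the lowering operator $\mathbf L=-2iv^2\partial_{\bar\tau}$, put
\[
\mathrm{KM}(f)=\int_\cF(\mathbf Lf)\cdot\Theta_q\,d\mu .
\]
This is the Kudla--Millson lift of the shadow of $f$.

We use the following description of $\overline\cX$ from \cite[Chapter III]{AMRT}. Every boundary point belongs to a cusp $I$ and to positive semidefinite matrices $\rho_1,\dots,\rho_d\neq0$ with $n(0,\rho_j)\in G_L$ and $\sum\rho_j>0$. It has a coordinate neighborhood $U=\{t\in\C^d:|t_j|<\varepsilon\}\times U'$ in which the boundary is $t_1\cdots t_d=0$ and
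\begin{equation}\label{eq:chart}
X+iY=\sum_j\frac{\log t_j}{2\pi i}\,\rho_j+Z'.
\end{equation}
Here $Z'$, $w$ and $z_W$ are smooth functions on a neighborhood of the compact closure of $U'$, and $(w,z_W)$ is a submersion.

At a general point of a boundary divisor $\iota_D\colon D\to\overline\cX$ we have $d=1$, with one positive definite matrix $\rho$. Let $\Phi^{lin}_{\{0\}}(Y)$ be the linear part of the affine function $\Phi_{\{0\}}$ at the corresponding cusp. Near this point of $D$ we set
\[
\mu_D(f)=\tfrac1{4\pi}\,\Phi^{lin}_{\{0\}}(\rho).
\]

\begin{theorem}\label{thm:green}
The forms $\Phi(z,f)$, $\mathrm{KM}(f)$ and $c_q$ are integrable on $\overline\cX$, and $\mu_D(f)$ is a well-defined integrable $(q-1,q-1)$-form on $D$. As currents on $\overline\cX$,
\[
dd^c[\Phi(z,f)]+\delta_{\overline{Z(f)}}+\sum_D\iota_{D*}[\mu_D(f)]=[\mathrm{KM}(f)]-a^+(0,0)[c_q].
\]
\end{theorem}

\subsection{Estimates in a chart}

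We include interior points as the case $d=r=0$. Put $s_j=-\frac1{2\pi}\log|t_j|$ and $|s|=1+\sum s_j$. Given $M>0$, we shrink $\varepsilon$ so that $s_j\geq1$ and
\begin{equation}\label{eq:Y}
M\cdot1_r+\tfrac12\sum s_j\rho_j\ \leq\ Y\ \leq\ 2\sum s_j\rho_j .
\end{equation}
By \eqref{eq:chart}, $\varpi$ is the sum of $\sum\rho_j\,dt_j/2\pi t_j$ and a smooth form on $U'$. Since $n(0,\rho_j)$ acts trivially on $L^\sharp/L$, we have $i\rho_j\Lambda\subset L_I$. It follows that $\tr T(\eta)\rho_j\in\Z$, that $L_I$ meets $\rho_j\C^r$ in a full lattice, and that the nonzero values of $\rho_j[\cdot]$ on $\Lambda$ are bounded below.

The \emph{mass} of a form is its $L^1$-norm for a smooth metric on $\overline\cX$. We expand forms into monomials in $dt_j/t_j$, $d\bar t_j/\bar t_j$ and a smooth coframe of $U'$. Suppose a monomial has coefficient $F$ and contains $e_j\in\{0,1,2\}$ differentials of index $j$. Then its mass is comparable to
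\begin{equation}\label{eq:mass}
\int|F|\prod_je^{-2\pi(2-e_j)s_j}\ ds\ d\arg t\ d\vol_{U'} .
\end{equation}
A \emph{slice} is a submanifold of $U$ on which one $t_j$ is a nonzero constant.

\begin{lemma}\label{lem:mass1}
Let $\ell\in\{q-1,q\}$, $|u|\leq\frac12$, $v\geq\frac12$ and $\vartheta=e(\tr T(\eta)X)\,\theta_{\eta,x}$.
\begin{enumerate}
\item There are $C,\epsilon_0>0$ such that for all $b\geq0$, the mass of $\vartheta$ on $\{|s|\geq b\}$ is
\[
\ll v^Ce^{-\epsilon_0b/v}\,e^{-M(v|\beta|^2+|\beta'+u\beta|^2/v)}\,\sup_{U'}\,(1+\|\tilde x\|)^Ce^{-2\pi v\|\tilde x\|^2}.
\]
The same holds for $dd^c\vartheta$, and for the restriction of $\vartheta$ to a fixed slice.
\item If $\rho_j\eta=0$, then $\vartheta$ depends on $t_j$ only as an affine function of $s_j$, and contains neither $dt_j$ nor $d\bar t_j$. Moreover,
\[
dd^c[\vartheta]=[dd^c\vartheta]-\frac1{4\pi}\sum_{j:\ \rho_j\eta=0}\delta_{\{t_j=0\}}\wedge\partial_{s_j}\vartheta .
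\]
\end{enumerate}
\end{lemma}
\begin{proof}
In \eqref{eq:theta}, the matrix $\varpi$ enters only through $\beta^*\varpi$, $\beta'^*\varpi$ and their conjugates. By Lemma~\ref{lem:Pi}, $\vartheta$ is therefore a finite sum of products $\omega'\wedge\omega_1\wedge\dots\wedge\omega_d$, with $\omega'$ smooth on $U'$ and $\omega_j$ a form in $t_j$ alone. If $\rho_j\eta=0$, then $\omega_j$ is $1$ or $s_j$. If $\rho_j\eta\neq0$, then $\omega_j$ is the product of $1$ or $s_j$, of some logarithmic differentials, and of
\[
|t_j|^{a_j}\,(t_j/|t_j|)^{\tr T(\eta)\rho_j},\qquad a_j=v\rho_j[\beta]+v^{-1}\rho_j[\beta'+u\beta].
\]
Here $a_j\gg v$ if $\rho_j\beta\neq0$, and $a_j=\rho_j[\beta']/v\gg1/v$ otherwise.

Thus in every monomial of $\vartheta$ or $dd^c\vartheta$, and for every $j$, either $e_j\leq1$ or the factor $|t_j|^{a_j}$ is present. So the integrand of \eqref{eq:mass} contains a factor $O(e^{-3\epsilon_0|s|/v})$ for some $\epsilon_0>0$. This uses only the summand $\frac12\sum s_j\rho_j$ in \eqref{eq:Y}. The summand $M\cdot1_r$ gives the Gaussian in $\eta$. The polynomial factors in $s_j$ and $\eta$ are absorbed at the cost of a power of $v$. This proves part 1.

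If $a_j>0$, the span of the forms $\omega_j$ above is stable under $\partial$ and $\bar\partial$. Its elements are integrable, and their boundary terms on small circles tend to zero. So they produce no residues. The only residue comes from the Poincar\'e--Lelong formula $dd^c[s_j]=-\frac1{4\pi}\delta_{\{t_j=0\}}$. Part 2 follows from the Leibniz rule for products of currents in separate variables.
\end{proof}

\begin{lemma}\label{lem:mass2}
Fix $x\in L^\sharp\cap I^\perp$, and let $v\geq1$. Put $\Sigma_\ell=\sum_{0\neq x'\in x+L_I}\varphi^0_\ell(x',v)$.
\begin{enumerate}
\item The mass of $\Sigma_{q-1}$ on $U$ is $O(v^{-1/2})$.
\item The mass of $\Sigma_q$ on $\{|s|\geq b\}$ is $O(e^{-b}+v^{-1/2})$.
\item Average $\sum_{x'\in x+L_I}\varphi^0_{q-1}(x'+\alpha_0,v)$ over $\alpha_0\in\rho_j\C^r/(L_I\cap\rho_j\C^r)$. The result has mass $O(v^{-1/2})$ on each slice $t_j=\mathrm{const}$.
\end{enumerate}
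\end{lemma}
\begin{proof}
Fix $\epsilon>0$ with $(r+1)\epsilon<\frac12$. We first treat the region $|s|\leq v^{1+\epsilon}$, where we estimate term by term. Use the orthonormal coordinate $\zeta_1=(Y/2)^{1/2}\zeta$. For $x'=(\alpha',x_0,0)$, formula \eqref{eq:proj} gives
\begin{gather*}
\varphi^0_\ell(x',v)=(e^{-\Delta/4\pi}P_\ell)(\zeta_1,\sqrt v\,x_{0,+})\,e^{-4\pi|\zeta_1|^2-4\pi vR(x_0)},\\
|\zeta_1|^2=\tfrac v2\,Y^{-1}[\alpha'+w^*x_0].
\end{gather*}
By \eqref{eq:Y} we have $Y^{-1/2}=O(1)$, $Y^{-1/2}\rho_j=O(s_j^{-1/2})$ and $Y^{-1/2}\rho_jY^{-1/2}=O(s_j^{-1})$.

Suppose $x_0\neq0$. The coefficient of $dt_j/t_j$ in $\fb$ does not involve $y$, and is a linear function of $\zeta_1$ of size $O(s_j^{-1/2})$. So by Lemma~\ref{lem:Pi}, a monomial of $\varphi^0_\ell(x',v)$ has coefficient
\[
\ll\frac{|s|^{q-\ell}\,v^\ell}{\det Y}\prod_j(vs_j)^{-e_j/2}\;e^{-|\zeta_1|^2-4\pi vR(x_0)}.
\]
The map $(w^*x_0,z_W)$ is a submersion on $U'$, and $R(x_0)$ is the squared norm of a transversal section of a bundle of rank $q-r$. Hence summing the exponential over $\alpha'\in\alpha+L_I$ and integrating over $U'$ gives $O(v^{-q}\det\sum s_j\rho_j)$. This is uniform in $\alpha\in\C^r$, so it also covers the average in part 3. By \eqref{eq:Y} and \eqref{eq:mass}, it remains to integrate
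\[
(|s|/v)^{q-\ell}\prod_j(vs_j)^{-e_j/2}e^{-2\pi(2-e_j)s_j}
\]
over $s$. If some $e_j=2$, the integral over our region is $O(v^{\epsilon-1}\log2v)$. Otherwise the integrand is $\ll(|s|/v)^{q-\ell}e^{-2\pi|s|}$. Both cases are within the stated bounds.

Suppose $x_0=0$. The coefficient of $dt_j/t_j$ in $\fb Y^{-1/2}$ has size $O(s_j^{-1})$. So a monomial has coefficient $\ll e^{-|\zeta_1|^2}\prod s_j^{-e_j}$, and the integrand of \eqref{eq:mass} is
\begin{equation}\label{eq:poinc}
\ll e^{-|\zeta_1|^2}\prod_js_j^{-2}.
\end{equation}
Put $\lambda=|s|/v\leq v^\epsilon$. Then $|\zeta_1|^2\gg|\alpha'|^2/\lambda$. The sum of $e^{-|\zeta_1|^2}$ over $0\neq\alpha'\in L^\sharp\cap I$ is $O(\lambda^r)$. The average in part 3 is $O(\lambda(1+\lambda)^{r-1})$, since it contains an integral over a complex line. Both are $\ll v^{(r-1)\epsilon-1}|s|$. The integral of $|s|\prod s_j^{-2}$ over our region is $O(\log2v)$, so the mass is $O(v^{-1/2})$.

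On the region $|s|>v^{1+\epsilon}$ we use \eqref{eq:poisson}, which gives
\[
\sum_{x'\in x+L_I}\varphi^0_\ell(x',v)=v^{\ell-q}e^{2\pi vQ(x)}\sum_{\beta'}\theta_{(0,\beta'),x}(iv).
\]
The average in part 3 is the subsum with $\rho_j\beta'=0$. Since $Q(x)\leq\|x_0\|^2$, Lemma~\ref{lem:mass1} bounds the mass by $O(v^{C+r}e^{-\epsilon_0v^\epsilon})$. The term $x'=0$, if it has to be removed, has mass $O(v^{-1})$ on this region by \eqref{eq:poinc}.
\end{proof}

\subsection{The Green equation}

\begin{proof}[Proof of Theorem~\ref{thm:green}]
We work in a chart $U$ with $M$ large. By Lemma~\ref{lem:mass1}, the mass of $\Theta_q$ grows polynomially on $\cF$, whereas $\mathbf Lf$ decreases exponentially. So $\mathrm{KM}(f)$ converges in $L^1(U)$. The closed forms $\varphi^0_\ell(0)$ have Poincar\'e growth, by the estimate preceding \eqref{eq:poinc}. Such forms are integrable and define closed currents \cite[Propositions 1.1 and 1.2]{Mu}.

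Let $\Theta^{(j)}$ be the part of $\Theta_{q-1}$ with $\rho_j\eta=0$. Then $\partial_{s_j}\Theta^{(j)}$ is the difference of the values of $\Theta^{(j)}$ on two slices, so it is integrable on $\{t_j=0\}$. Summing Lemma~\ref{lem:mass1} over $\eta$ and $x$ gives
\[
dd^c[\Theta_{q-1}]=[dd^c\Theta_{q-1}]-\frac1{4\pi}\sum_j\delta_{\{t_j=0\}}\wedge\partial_{s_j}\Theta^{(j)}.
\]
This identity determines the forms $\partial_{s_j}\Theta^{(j)}$. So they glue to integrable forms $\Theta_D$ on the divisors $D$. By \eqref{eq:KM} we have $dd^c\Theta_{q-1}=-\mathbf L\Theta_q$ on $\cX$. Put
\[
\Phi^H=\int_{\cF_H}f\cdot\Theta_{q-1}\,d\mu-a^+(0,0)\,\varphi^0_{q-1}(0)\log H .
\]
Stokes' theorem on $\cF_H$ yields
\begin{equation}\label{eq:trunc}
\begin{split}
dd^c[\Phi^H]={}&\Bigl[\int_{\cF_H}(\mathbf Lf)\cdot\Theta_q\,d\mu\Bigr]-\Bigl[\int_0^1(f\cdot\Theta_q)(u+iH)\,du\Bigr]\\
&-\frac1{4\pi}\sum_D\iota_{D*}\Bigl[\int_{\cF_H}f\cdot\Theta_D\,d\mu\Bigr].
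\end{split}
\end{equation}

We let $H\to\infty$. We have $f\ll e^{2\pi m_0v}$ on $\cF$. By Lemma~\ref{lem:mass1}, the terms of $f\cdot\Theta_\ell$ with $\beta\neq0$, or with $\|x_0\|^2>2m_0$ throughout $U'$, have exponentially decreasing total mass. This holds on $U$ and on slices. There remain finitely many $x\in L^\sharp_0$. They contribute
\[
v^{q-\ell}\sum_xc_{x,Q(x)}(v)\sum_{x'\in x+L_I}\varphi^0_\ell(x',v)
\]
to \eqref{eq:uint}. Since $f\in\mathrm H_k^+$, the functions $c_{x,Q(x)}(v)$ tend to $a^+(x,-Q(x))$. Now apply the three parts of Lemma~\ref{lem:mass2}.

By part 1, $\Phi^H$ converges in $L^1(U)$. Off the cycles $\Dom(x)$ with $a^+(x,-Q(x))\neq0$ it converges pointwise to $\Phi$. So $\Phi$ is integrable and $[\Phi^H]\to[\Phi]$.

By \eqref{eq:KM}, the second bracket in \eqref{eq:trunc} converges on $U\cap\cX$ to $\delta_{Z(f)}+a^+(0,0)[c_q]$. By part 2 and \eqref{eq:poinc}, the upper limit as $H\to\infty$ of its mass on $\{|s|\geq b\}$ tends to zero as $b\to\infty$. Hence it converges on $U$ to $\delta_{\overline{Z(f)}}+a^+(0,0)[c_q]$.

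By part 3, $\int_0^1f\cdot\Theta_D\,du$ has mass $O(v^{1/2})$ on $D\cap U$. So the last integral in \eqref{eq:trunc} converges in $L^1(D)$. At a general point of $D$ the matrix $\rho$ is definite, so that $\Theta^{(1)}=\Theta_{\{0\}}$. The limit is therefore $\partial_{s_1}\Phi_{\{0\}}=4\pi\mu_D(f)$ almost everywhere. The theorem follows.
\end{proof}

\section{The unfolding integrals}\label{sec:unfold}

It remains to prove Theorem~\ref{thm:orbit} and the lemma used in Theorem~\ref{thm:FJ}. We fix $z\in\Dom$ and $f\in\mathrm H_k$, and use Notation~\ref{not}.

\subsection{The inner integral}

\begin{lemma}\label{lem:inner}
Let $E_\eta=\R$ if $\beta\neq0$, and $E_\eta=[0,1]$ if $\beta=0$. Then
\[
\frac1v\int_{E_\eta}e(-m\tau)\,\theta_{\eta,x}\,du
=\kappa\,\chi(x,\beta')\,v^\nu\,(e^{\cD/v}\Pi)(\zeta_0,\tilde x_+)\,e^{-4\pi Av-2\pi B/v}.
\]
\end{lemma}
\begin{proof}
The integrand contains the factor $e(-\delta\tau)$. If $\beta=0$, then $\delta\in\Z$ and nothing else depends on $u$, so the claim follows.

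Let $\beta\neq0$. Put $a=Y[\beta]$ and $u'=u+u_0$. Then $\beta'+u\beta=\beta''+u'\beta$ and $Y_\tau[\eta]=va+(B+au'^2)/v$. As operators on polynomials,
\[
\int_\R e^{-2\pi au'^2/v+iu'(\partial_\beta/v-2\pi\delta)}du'
=\sqrt{\frac v{2a}}\,\exp\Bigl(-\frac{\partial_\beta^2}{8\pi av}+\frac\delta{2a}\partial_\beta-\frac{\pi v\delta^2}{2a}\Bigr).
\]
The middle term moves the argument $\beta$ to $\zeta_0$, and the substitution gives the phase $e(\delta u_0)$. The exponents linear in $v$ add up to
\[
-2\pi v\Bigl(a-\delta+\frac{\delta^2}{4a}+2R(\tilde x)\Bigr)=-4\pi Av.\qedhere
\]
\end{proof}

Integrating the right-hand side against $c(v)\,dv/v$ gives $\phi_{\eta,x,m}[c]$. Recall that $A\geq0$ and $A+m\geq0$. So for $c=c_{x,m}$ or $c=\sigma_{x,m}$, the integrand is a finite sum of powers of $v$ plus an exponentially decreasing function as $v\to\infty$. Each single term can therefore be regularized, with a continuation to all $s\in\C$.

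\subsection{Unfolding the Poincar\'e series}\label{sec:poincare}

We prove \eqref{eq:global}. An orbit contains at most two elements with $\beta=0$. So by \eqref{eq:bound}, $\sum_{\eta\in\cO}|\theta_\eta|$ is bounded on $\cF$. By Lemma~\ref{lem:f}, the function $\sum'_g\bigl|S|g\bigr|\sum_\eta|\theta_\eta|$ is bounded there too. Hence $\int_\cF(f-S)\cdot\Theta_\cO\,v^{-s}d\mu$ is holomorphic for $\Re s>-1$. By Proposition~\ref{prop:mixed}, its value at $s=0$ unfolds to $\int_{\cS\setminus\cF}S\cdot\Theta_\cO\,d\mu$, and $|S|\sum_\eta|\theta_\eta|$ is integrable over $\cS\cap\{v\leq1\}$. Grouping the $\eta$ into classes modulo $\Gamma'_\infty$, we get
\begin{align*}
\Phi_\cO={}&\sum_{\eta\in\cO/\Gamma'_\infty}\int_0^1\!\!\int_{E_\eta}S\cdot\theta_\eta\,du\,\frac{dv}{v^2}\\
&+\CT_{s=0}\int_1^\infty\!\!\sum_{\eta\in\cO/\Gamma'_\infty}\int_{E_\eta}S\cdot\theta_\eta\,du\,\frac{dv}{v^{2+s}},
\end{align*}
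where the first sum converges absolutely. It remains to justify termwise integration in both parts.

For $v\geq1$, consider the terms $S_x\theta_{\eta,x}$ with $Y[\beta]+\|\tilde x\|^2>2m_0$. By \eqref{eq:bound}, the sum of their absolute values decreases exponentially. For given $\beta$, the orbit contains only finitely many classes $\eta\Gamma'_\infty$. So only finitely many pairs $(\eta\Gamma'_\infty,x)$ remain, and these are regularized one by one.

For $v\leq1$, fix $\eta$. We have $S=O(v^N)$ and $N+1-r-\dim W=r$. If $\beta\neq0$, then \eqref{eq:bound} gives
\[
\sum_x\int_\R|S_x\theta_{\eta,x}|\,du\ll v^{r+1/2},
\]
which is integrable against $dv/v^2$. If $\beta=0$, only vectors $x_0$ on finitely many quadrics $Q(x_0)=m$ survive the integration over $u$. If $W\neq0$, such a quadric contains $O(t^{2\dim W-1})$ lattice points of length at most $t$, for $t\geq1$. This improves the second bound in \eqref{eq:bound} by a factor $v^{1/2}$, and we again get $O(v^{r+1/2})$. If $W=0$, then $r=p=q\geq2$, and the bound $O(v^r)$ suffices. Now Lemma~\ref{lem:inner} gives \eqref{eq:global}.

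\subsection{Unfolding a large orbit}\label{sec:large}

We prove \eqref{eq:large}. First let $\eta$ be large of rank two. By \eqref{eq:growth} and \eqref{eq:bound}, the sum $\sum_{x,m}|c_{x,m}(v)e(-m\tau)\theta_{\eta,x}|$ is bounded by a multiple of
\[
\exp\Bigl((2\pi m_0+2\epsilon)\Bigl(v+\frac1v\Bigr)-(2\pi-\epsilon)\Bigl(vY[\beta]+\frac{B+Y[\beta](u+u_0)^2}v\Bigr)\Bigr).
\]
Since $Y[\beta]>m_0$ and $B>m_0$, this is integrable over $\Hp$ for small $\epsilon$, even after multiplication by any power of $v+1/v$. So no regularization is needed. The stabilizer of $\eta$ is trivial, and $(f\cdot\theta_{\eta g})(\tau)=(f\cdot\theta_\eta)(g\tau)$. As $-1$ acts trivially on $\Hp$, we get $\Phi_\cO=2\int_\Hp f\cdot\theta_\eta\,d\mu$. Termwise integration with Lemma~\ref{lem:inner} gives \eqref{eq:large}.

A large $\eta$ of rank one has $\beta=0$. In this case \eqref{eq:large} follows from the next lemma with $\cR=\{\pm\beta'\}$. The two signs contribute equally, and the proof shows that only finitely many $x$ need the regularization.

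\begin{lemma}\label{lem:rank1}
Let $\cR=-\cR$ be a set of vectors $\beta'\in\Lambda$ with $Y[\beta']>m_0$. Let $\Theta_\cR$ be the sum of the $\theta_\eta$ over the union of the orbits of the $(0,\beta')$, $\beta'\in\cR$. For $\Re s\gg0$, the series in
\[
\lim_{H\to\infty}\int_{\cF_H}f\cdot\Theta_\cR\,v^{-s}d\mu\ -\ \sum_{\beta'\in\cR}\sum_{x\in L^\sharp_0}\phi_{(0,\beta'),x,Q(x)}[v^{-s}c_{x,Q(x)}]
\]
converges absolutely. The difference extends to an entire function which vanishes at $s=0$.
\end{lemma}
\begin{proof}
Put $G=\sum_{\beta'\in\cR}f\cdot\theta_{(0,\beta')}$. The stabilizer of $(0,\beta')$ is $\Gamma'_\infty$, so
\[
(f\cdot\Theta_\cR)(\tau)=G(\tau)+\sideset{}{'}\sum_gG(g\tau).
\]
By \eqref{eq:growth} and \eqref{eq:bound}, there is $\epsilon>0$ with $G=O(e^{-\epsilon/v})$ as $v\to0$. This remains true if all terms are replaced by their absolute values. For $\tau\in\cF$ and $g\notin\pm\Gamma'_\infty$ we have $\frac{\sqrt3}2\leq v\leq1/\Im(g\tau)$. Therefore
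\[
\int_\cF\sideset{}{'}\sum_gG(g\tau)\,v^{-s}d\mu\qquad\text{and}\qquad\int_{\cS\setminus\cF}G\,v^{-s}d\mu
\]
are entire, and by unfolding they agree at $s=0$.

It remains to evaluate $\int_0^\infty\int_0^1G\,du\,v^{-s-2}dv$ termwise. For $v\leq1$ this is justified by the bound just given. For $v\geq1$, the terms with $\|x_0\|^2>2m_0$ have an exponentially decreasing absolute sum. For each of the finitely many other $x$, Lemma~\ref{lem:inner} shows that after integration over $u$, the absolute sum over $\beta'$ grows at most polynomially. This proves the lemma.
\end{proof}

\end{document}
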